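\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\N^{\N}}
\newcommand{\PN}{\operatorname{P}(\N)}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Cp}{\operatorname{C}_p}
\newcommand{\two}{\{0,1\}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\set}[2]{\{\,#1 : #2\,\}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
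\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cnv}[thm]{Convention}

\title[From Pytkeev to Menger]{From Pytkeev to Menger:\\[0.3cm]
Omission of intervals and convergence in function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 54D20, 54C35; Secondary: 54D55, 03E17, 03E35.}
\keywords{Pytkeev property, Menger property, Hurewicz property, Rothberger property,
sequential space, Fr\'echet--Urysohn space, omission of intervals.}

\begin{document}

\begin{abstract}
We use omission of intervals to prove, in ZFC, that if a function space $\Cp(X)$ has the Pytkeev property, then the space $X$ is Menger. In fact, all of its finite powers are Hurewicz and Rothberger. This settles a problem from 2006 and a question of Sakai. We deduce that sequential spaces of the form $\Cp(X,[0,1])$ or $\Cp(X,\two)$ are Fr\'echet--Urysohn, refuting a conjecture of Gabriyelyan and Osipov. In contrast, ZFC does not decide whether every space $\Cp(X)$ that embeds in a Tychonoff sequential space is Fr\'echet--Urysohn.
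\end{abstract}

\maketitle

\section{Preface}

Let $\Cp(X)$ be the space of continuous real-valued functions on a Tychonoff space $X$, with the topology of pointwise convergence. Local properties of this space correspond to covering properties of $X$. Pytkeev's property is a local property enjoyed by all subspaces of sequential spaces. For a long time it was not known to differ, in function spaces, from the Fr\'echet--Urysohn property. Bardyla, \v{S}upina and Zdomskyy~\cite{BSZ} proved that it consistently does. This left open a more basic question, posed in 2006~\cite[Problem~3.1]{SPM}: Does it imply even Menger's property, the weakest of the classic selective covering properties?

We prove that it does, and obtain the following results.
\begin{enumerate}
\item If $\Cp(X)$ has the Pytkeev property, then all finite powers of $X$ are Hurewicz and Rothberger (Section~\ref{sec:menger}).
\item If $\Cp(X,[0,1])$ is sequential, then $\Cp(X)$ is Fr\'echet--Urysohn. For zero-dimensional spaces $X$, the same holds with $\Cp(X,\two)$ in place of $\Cp(X,[0,1])$ (Section~\ref{sec:bounded}).
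\item If $\fp=\fc$, then there is a set of real numbers $X$ such that $\Cp(X)$ embeds in a Tychonoff sequential space but is not Fr\'echet--Urysohn (Section~\ref{sec:sub}).
\end{enumerate}
The first two are theorems of ZFC, and the second depends on the first. The third strengthens the Bardyla--\v{S}upina--Zdomskyy theorem.

Our method is Tsaban's \emph{omission of intervals}~\cite{Omission}, and we use both of its ingredients. The first is that iterating a function turns its growth into intervals omitted by a set. This gives~(1). The second is that omitting a suitable interval puts a point into a prescribed open set. A version where only part of the interval is omitted gives~(3). Definitions appear where they are first needed, and each of the three main sections ends with comments on earlier work.

\section{Function spaces and covers}

\begin{cnv}
The spaces $X$ considered here are infinite and Tychonoff. We write $\N=\{1,2,\dotsc\}$, and \emph{almost all} means all but finitely many. The intervals $[k,m]$, $[k,m)$ and $(k,m)$, for $k,m\in\N$, consist of natural numbers. An infinite set $z\sub\N$ is identified with its increasing enumeration $z(1)<z(2)<\dotsb$. A set \emph{omits} another set if the two are disjoint. For $S\sub\R$, the subspace of $\Cp(X)$ consisting of the $S$-valued functions is denoted $\Cp(X,S)$.
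\end{cnv}

\subsection{Local properties}

A space is \emph{Fr\'echet--Urysohn} if the closure of each set consists of limits of sequences from that set. It is \emph{sequential} if every set that contains the limits of its convergent sequences is closed. It has \emph{countable tightness} if each point in the closure of a set is in the closure of a countable subset. A \emph{cluster point} of a sequence $(y_n)$ is a point each of whose neighborhoods contains $y_n$ for infinitely many $n$.

\begin{defn}
A space $Y$ is \emph{Pytkeev} if for each set $A\sub Y$ and each point $y\in\cl{A}\sm A$, there are infinite sets $A_1,A_2,\dotsc\sub A$ such that every neighborhood of $y$ contains one of them.
\end{defn}

This property passes to subspaces and implies countable tightness. We include the short proof of the following fact~\cite{Pyt84}.

\begin{lem}[Pytkeev]\label{lem:seq}
Every Hausdorff sequential space is Pytkeev.
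\end{lem}
\begin{proof}
Given a set $A$, let $A^*$ be the set of points for which there are sets $A_1,A_2,\dotsc$ as in the definition. It suffices to show that the set $A\cup A^*$ is sequentially closed. Let $y_n\to y$, with all terms in this set. If infinitely many terms are in $A^*$, their witnessing families together witness that $y\in A^*$. Otherwise, we may assume that all terms are in $A$. Then either the sequence has finite range and $y\in A$, or its tails witness that $y\in A^*$.
\end{proof}

\subsection{Covering properties}

A family $\cU$ of subsets of $X$ is an \emph{$\omega$-cover} if $X\notin\cU$ and each finite subset of $X$ lies in a member of $\cU$. In this case, each finite set lies in infinitely many members. We quote two theorems. For the first, see~\cite{GN} and~\cite[Section~II.3]{Arh}.

\begin{thm}[Gerlits--Nagy]\label{thm:GN}
The space $\Cp(X)$ is Fr\'echet--Urysohn if and only if every open $\omega$-cover of $X$ has members $U_1,U_2,\dotsc$ such that each point of $X$ is in $U_n$ for almost all $n$. In this case, the space $\Cp(X)^\N$ is also Fr\'echet--Urysohn.
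\end{thm}

\begin{defn}
A \emph{$\pi$-space} is a zero-dimensional space such that every clopen $\omega$-cover has infinite subfamilies $\cV_1,\cV_2,\dotsc$ for which $\set{\bigcap\cV_j}{j\in\N}$ is an $\omega$-cover.
\end{defn}

The second theorem is proved in~\cite[Sections~3 and~4]{ST}, building on~\cite{Sakai}.

\begin{thm}[Sakai, Simon--Tsaban]\label{thm:ST}
The following assertions are equivalent:
\begin{enumerate}
\item The space $\Cp(X)$ is Pytkeev.
\item The space $X$ is zero-dimensional, and the space $\Cp(X,\two)$ is Pytkeev.
\item The space $X$ is a $\pi$-space.
\end{enumerate}
\end{thm}

It will be convenient to allow repetitions in our covers.

\begin{defn}
An \emph{$\omega$-sequence} in $X$ is a family $(U_i)_{i\in I}$ of subsets of $X$, indexed by a countable set, such that each finite subset of $X$ lies in $U_i$ for infinitely many $i\in I$.
\end{defn}

\begin{lem}\label{lem:indexed}
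Let $X$ be a $\pi$-space.
\begin{enumerate}
\item Every clopen $\omega$-cover of $X$ contains a countable $\omega$-cover.
\item For each $\omega$-sequence $(U_i)_{i\in I}$ of clopen sets, there are infinite sets $I_1,I_2,\dotsc\sub I$ such that each finite subset of $X$ lies in $\bigcap_{i\in I_j}U_i$ for some $j$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take one member from each family $\cV_j$.

(2) If the set $\set{i}{U_i=X}$ is infinite, let every $I_j$ be this set. Otherwise, the family $\set{U_i}{i\in I}\sm\{X\}$ is a clopen $\omega$-cover. Take subfamilies $\cV_j$ as in the definition, and let $I_j:=\set{i}{U_i\in\cV_j}$.
\end{proof}

\section{The Pytkeev--Menger Problem}\label{sec:menger}

A space $X$ is \emph{Menger} if for all open covers $\cU_1,\cU_2,\dotsc$ there are finite sets $\cF_n\sub\cU_n$ such that each point of $X$ is in $\bigcup\cF_n$ for some $n$. It is \emph{Hurewicz} if we can have each point in $\bigcup\cF_n$ for almost all $n$. It is \emph{Rothberger} if, in Menger's property, the sets $\cF_n$ can be taken to be singletons.

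\begin{prob}[{\cite[Problem~3.1]{SPM}}]\label{prb:main}
If the space $\Cp(X)$ is Pytkeev, must the space $X$ be Menger?
\end{prob}

\subsection{Omission of intervals and congruences}

We attach to a set $z\sub\N$ a set $R(z)$ that, along each interval omitted by $z$, is an arithmetic progression. If the omitted intervals are moderately long, then finitely many sets $R(z)$ cannot cover $\N$. If they are very long, then a single set $R(z)$ meets countably many prescribed infinite sets.

\begin{defn}
For an infinite set $z\sub\N$ with $1\in z$, let $c_z(n):=|z\cap[1,n]|$, and
\[
R(z):=\bigl\{\,n\in\N : n\equiv c_z(n)\pmod{\lfloor\sqrt{c_z(n)}\rfloor}\,\bigr\}.
\]
\end{defn}

\begin{lem}\label{lem:small}
Let $z_1,\dotsc,z_k$ be infinite sets containing $1$, whose union omits arbitrarily long intervals. Then the set $\N\sm(R(z_1)\cup\dotsb\cup R(z_k))$ is infinite.
\end{lem}
\begin{proof}
Arbitrarily far out, there is an interval $J$ of $k+1$ numbers that is omitted by all sets $z_i$. Each function $c_{z_i}$ is constant on $J$, and if $J$ is far enough, its value there is at least $(k+1)^2$. The set $R(z_i)\cap J$ then lies in one residue class modulo a number greater than $k$, and thus has at most one element. Some element of $J$ remains uncovered.
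\end{proof}

\begin{lem}\label{lem:large}
Let $A_1,A_2,\dotsc\sub\N$ be infinite sets. There is a function $g\in\NN$ with the following property: If $z\sub\N$ is infinite, $1\in z$, and
\[
g(z(j))<z(j+1)
\]
for almost all $j$, then the set $R(z)$ meets every set $A_i$.
\end{lem}
\begin{proof}
For natural numbers $i$ and $j$, let
\[
A_{i,j}:=\bigl\{\,n\in A_i : n\equiv j\pmod{\lfloor\sqrt{j}\rfloor}\,\bigr\}.
\]
For each $m$, choose $g(m)\ge m$ such that the interval $[m,g(m)]$ meets each of the sets $A_{i,j}$, for $i,j\le m$, that is infinite.

Let $z$ be as in the statement, and fix $i$. For each $l$, the numbers $j=l^2,\dotsc,l^2+l-1$ have $\lfloor\sqrt{j}\rfloor=l$ and represent all residues modulo $l$. Thus, the set $A_{i,j}$ is infinite for one of them. It follows that there is $j\ge i$ such that $A_{i,j}$ is infinite and $g(z(j))<z(j+1)$. Since $i\le j\le z(j)$, there is a number
\[
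n\in A_{i,j}\cap[z(j),z(j+1)).
\]
Then $c_z(n)=j$, and therefore $n\in R(z)\cap A_i$.
\end{proof}

We obtain sets to which both lemmas apply by iterating functions.

\begin{defn}
For a function $y\in\NN$, define an infinite set $\hat y\sub\N$ by
\[
\hat y(1):=1,\qquad \hat y(j+1):=2\hat y(j)+y(\hat y(j)).
\]
\end{defn}

\begin{lem}\label{lem:hat}\mbox{}
\begin{enumerate}
\item Every finite union of sets of the form $\hat y$ omits arbitrarily long intervals.
\item If $g(i)\le y(i)$ for almost all $i$, then $g(\hat y(j))<\hat y(j+1)$ for almost all $j$.
\item The numbers $\min\{y(i),n\}$, for $i\le n$, determine whether $n\in R(\hat y)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $|\hat y\cap[1,n]|\le 1+\log_2n$ for all $n$.

(2) We have $y(\hat y(j))<\hat y(j+1)$ for all $j$.

(3) Suppose that $\hat y(j)\le n$. If $y(\hat y(j))<n$, then the given numbers determine $\hat y(j+1)$. Otherwise, $\hat y(j+1)>n$. Thus, these numbers determine the set $\hat y\cap[1,n]$.
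\end{proof}

\subsection{Addressing the problem}

\begin{prop}\label{prp:sfin}
Let $X$ be a $\pi$-space and, for each $i$, let $\set{U^i_m}{m\in\N}$ be a clopen $\omega$-cover of $X$. There is a function $g\in\NN$ such that the sets $U^i_m$, indexed by the pairs $\pair{i,m}$ with $m\le g(i)$, form an $\omega$-sequence.
\end{prop}
\begin{proof}
For each finite set $F\sub X$, define
\[
y_F(i):=\min\set{m}{F\sub U^i_m},\qquad R_F:=R(\widehat{y_F}).
\]
We need a function $g$ such that, for each $F$, we have $y_F(i)\le g(i)$ for infinitely many $i$.

Let $\cB_n$ be the finite Boolean algebra of clopen sets generated by the sets $U^i_m$ with $i,m\le n$. Let $F^{[n]}$ be the smallest member of $\cB_n$ containing $F$, that is, the union of the atoms that meet $F$. For $i,m\le n$, we have $F\sub U^i_m$ if and only if $F^{[n]}\sub U^i_m$. By Lemma~\ref{lem:hat}(3),
\begin{equation}\label{eq:local}
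\text{the set $F^{[n]}$ determines whether $n\in R_F$.}
\end{equation}
Let
\[
I:=\set{\pair{n,B}}{n\in\N,\ B\in\cB_n,\text{ and }n\notin R_F\text{ for all finite }F\sub B}.
\]

The sets $B$, indexed by the pairs $\pair{n,B}\in I$, form an $\omega$-sequence: Let $G\sub X$ be finite. By Lemmas~\ref{lem:small} and~\ref{lem:hat}(1), there are infinitely many $n$ with
\[
n\notin\bigcup_{H\sub G}R_H.
\]
Fix such a number $n$. For a finite set $F\sub G^{[n]}$, every atom that meets $F$ also meets $G$. Thus, the set $H:=G\cap F^{[n]}$ has $H^{[n]}=F^{[n]}$, and by~\eqref{eq:local} we have $n\notin R_F$. This shows that $\pair{n,G^{[n]}}\in I$, and of course $G\sub G^{[n]}$.

Take infinite sets $I_1,I_2,\dotsc\sub I$ as in Lemma~\ref{lem:indexed}(2). Since the algebras $\cB_n$ are finite, the sets
\[
A_j:=\set{n}{\pair{n,B}\in I_j\text{ for some }B}
\]
are infinite. Let $g$ be the function provided for them by Lemma~\ref{lem:large}.

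Let $F\sub X$ be finite. There is $j$ such that $F\sub B$ for all pairs $\pair{n,B}\in I_j$. By the definition of the set $I$, we have $R_F\cap A_j=\emptyset$. By Lemmas~\ref{lem:large} and~\ref{lem:hat}(2), it cannot be that $g(i)\le y_F(i)$ for almost all $i$.
\end{proof}

A second application of Lemma~\ref{lem:indexed} turns this proposition into a characterization. A family $\cV$ \emph{refines} a family $\cU$ if each member of $\cV$ is a subset of a member of $\cU$.

\begin{thm}\label{thm:char}
The following assertions are equivalent:
\begin{enumerate}
\item The space $\Cp(X)$ is Pytkeev.
\item For all open $\omega$-covers $\cU_1,\cU_2,\dotsc$ of $X$, there is a countable $\omega$-cover of $X$ by closed sets that refines every cover $\cU_n$.
\item Every open $\omega$-cover of $X$ has infinite subfamilies $\cV_1,\cV_2,\dotsc$ for which $\set{\bigcap\cV_j}{j\in\N}$ is an $\omega$-cover.
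\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$: By Theorem~\ref{thm:ST}, the space $X$ is a $\pi$-space. For each $i$, the clopen sets that lie in a member of each of the covers $\cU_1,\dotsc,\cU_i$ form an $\omega$-cover. Let $\set{U^i_m}{m\in\N}$ be a countable $\omega$-subcover. Take a function $g$ as in Proposition~\ref{prp:sfin}, and apply Lemma~\ref{lem:indexed}(2) to obtain infinite sets $I_j\sub\set{\pair{i,m}}{m\le g(i)}$. Every finite subset of $X$ lies in one of the closed sets
\[
C_j:=\bigcap_{\pair{i,m}\in I_j}U^i_m.
\]
For all $j$ and $n$, the set $I_j$ contains a pair $\pair{i,m}$ with $i\ge n$, and thus $C_j$ lies in a member of $\cU_n$. In particular, $C_j\neq X$.

$(2)\Rightarrow(3)$: Let $\cU$ be an open $\omega$-cover. For each $n$, the intersections of $n$ distinct members of $\cU$ form an open $\omega$-cover. Let $\set{C_j}{j\in\N}$ be an $\omega$-cover refining all of them. The families $\cV_j:=\set{U\in\cU}{C_j\sub U}$ are as required.

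$(3)\Rightarrow(1)$: By homogeneity, it suffices to consider a set $A\sub\Cp(X)$ with $0\in\cl{A}\sm A$. Fix $k$, and for $f\in A$ let $U_f:=\set{x}{|f(x)|<1/k}$. If the set $\set{f\in A}{U_f=X}$ is infinite, let $A_{k,j}$ be this set for all $j$. Otherwise, the family $\set{U_f}{f\in A}\sm\{X\}$ is an open $\omega$-cover, and we let $A_{k,j}:=\set{f\in A}{U_f\in\cV_j}$, for families $\cV_j$ as in~(3). Every neighborhood of $0$ contains one of the infinite sets $A_{k,j}$.
\end{proof}

\begin{defn}
A space $Y$ has \emph{countable strong fan tightness} if, whenever a point $y$ is in the closure of each of the sets $B_1,B_2,\dotsc$, there are points $b_n\in B_n$ such that $y$ is a cluster point of the sequence $(b_n)$.
\end{defn}

The next theorem solves Problem~\ref{prb:main}.

\begin{thm}\label{thm:main}
Assume that the space $\Cp(X)$ is Pytkeev. Then all finite powers of $X$ are Hurewicz and Rothberger, and the space $\Cp(X)$ has countable strong fan tightness. In particular, the space $X$ is Menger.
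\end{thm}
\begin{proof}
We use Theorem~\ref{thm:char}(2) in the following form. Suppose that $\cU_1,\cU_2,\dotsc$ are families of open sets, and every finite subset of $X$ lies in a member of each of them. Then there is an $\omega$-sequence $C_1,C_2,\dotsc$ such that every set $C_j$ lies in a member of each family $\cU_n$. Indeed, families with $X\in\cU_n$ impose no restriction, the others are $\omega$-covers, and we may repeat each member of the refinement infinitely often.

Let $\cW_1,\cW_2,\dotsc$ be open covers of $X^k$.

\emph{Hurewicz:} Let $\cU_n$ consist of the open sets $U\sub X$ such that $U^k$ is covered by finitely many members of $\cW_n$. Take sets $C_j$ as above, and finite sets $\cF_n\sub\cW_n$ covering $C_1^k\cup\dotsb\cup C_n^k$. Since $X^k=\bigcup_jC_j^k$, each point is in $\bigcup\cF_n$ for almost all $n$.

\emph{Rothberger:} Partition $\N$ into infinite sets $N_1,N_2,\dotsc$. Let $\cU_j$ consist of the open sets $U\sub X$ such that $U^k$ can be covered by choosing one member from each cover $\cW_n$ with $n\in N_j$. Take sets $C_j$ as above, and cover each set $C_j^k$ using the covers indexed by $N_j$.

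\emph{Strong fan tightness:} Assume that $0\in\cl{B_n}$ for all $n$. Let $\cU_n$ consist of the sets $\set{x}{|f(x)|<1/n}$, for $f\in B_n$. Take sets $C_j$ as above, and functions $b_n\in B_n$ with $|b_n|<1/n$ on $C_n$. Then $0$ is a cluster point of the sequence $(b_n)$.
\end{proof}

\subsection{Comments for Section~\ref{sec:menger}}

Miller proved that a set of real numbers with a Pytkeev function space has strong measure zero~\cite[Section~4]{ST}. Our proof of $(1)\Rightarrow(2)$ in Theorem~\ref{thm:char} ends as his does, by applying the $\pi$ property to a cover that is a union of finite layers.

The closest earlier results are those of Tsaban and Zdomskyy~\cite{TZ}. They proved that if $\Cp(X)$ is Pytkeev and $X$ satisfies $\mathsf{U}_{\mathrm{fin}}(\mathrm{O},\Omega)$, a strengthening of Menger's property, then $X$ is Hurewicz and Rothberger. They also noted that, by results of Ko\v{c}inac--Scheepers and Sakai, the conclusion holds for all finite powers if these are assumed to be Menger. Theorem~\ref{thm:main} removes these assumptions. The new step is Proposition~\ref{prp:sfin}.

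Sakai characterized the Pytkeev property of $\Cp(X)$ by assertion~(3) of Theorem~\ref{thm:char}, restricted to the so-called $\omega$-shrinkable covers; the implication $(3)\Rightarrow(1)$ is his. He asked whether the restriction can be dropped~\cite[Question~1]{Sakai}; see also~\cite[Section~4]{ST}. Theorem~\ref{thm:char} shows that it can.

The set $\hat y$ is a variant of the set $\tilde y$ from~\cite[Section~5]{Omission}. The doubling makes it sparse regardless of the function $y$.

\section{Sequential spaces of bounded functions}\label{sec:bounded}

Gerlits~\cite{Gerlits} and Pytkeev~\cite{Pyt82} proved that every sequential space $\Cp(X)$ is Fr\'echet--Urysohn. Gabriyelyan and Osipov asked about functions with two values~\cite[Problem~3.11]{GO}.

\begin{prob}[Gabriyelyan--Osipov]\label{prb:GO}
Let $X$ be a zero-dimensional space such that $\Cp(X,\two)$ is sequential. Is $\Cp(X,\two)$ Fr\'echet--Urysohn? Is $\Cp(X,\two)^\N$ sequential?
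\end{prob}

They conjectured that both answers are negative. We will see that both are positive.

\begin{cnv}
In this section, $K$ is either the space $\Cp(X,[0,1])$, or the space $\Cp(X,\two)$ for a zero-dimensional space $X$. In both cases, $K$ is closed under the operations $\max\{f,g\}$, $|f-g|$ and $\min\{1,nf\}$, for $n\in\N$.
\end{cnv}

\subsection{Diagonalizing convergent sequences}

\begin{lem}\label{lem:Kfan}
If the space $K$ is sequential, then it has countable strong fan tightness and, in particular, countable tightness.
\end{lem}
\begin{proof}
The space $K$ is Pytkeev (Lemma~\ref{lem:seq}), and it follows that so is $\Cp(X)$. In the first case, $\Cp(X)$ embeds in $K$, since $\R$ embeds in $[0,1]$. In the second, use Theorem~\ref{thm:ST}. By Theorem~\ref{thm:main}, the space $\Cp(X)$ has countable strong fan tightness, and so does its subspace $K$.
\end{proof}

\begin{prop}\label{prp:diag}
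Assume that the space $K$ is sequential. Let $f_{n,m}\in K$ be functions with $\lim_mf_{n,m}=0$ for each $n$. There are numbers $m_1,m_2,\dotsc$ with $\lim_nf_{n,m_n}=0$.
\end{prop}
\begin{proof}
Let $g_{n,m}:=\min\{1,nf_{n,m}\}$. Then $\lim_mg_{n,m}=0$ for each $n$. Call a set $E\sub\N\times\N$ \emph{thick} if the set $\set{m}{\pair{n,m}\in E}$ is infinite for every $n$. Say that a function $b\in K$ \emph{controls} the set $E$ if, for each point $x$ with $b(x)<1$, there are only finitely many pairs $\pair{n,m}\in E$ with $g_{n,m}(x)=1$.

\begin{lem}\label{lem:control}
Let $E_1,E_2,\dotsc$ be thick sets. Let $B$ be the set of functions $b\in K$ that control some set $E$ for which all intersections $E\cap E_j$ are thick. Then $0\in\cl{B}$.
\end{lem}
\begin{proof}
For each $i$, let $S_i$ be the family of finite sets $s\sub\N\times\N$ that contain, for all $j,n\le i$, a pair $\pair{n,m}\in E_j$ with $m\ge i$. For $s\in S_i$, let
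\[
g_s:=\max\set{g_{n,m}}{\pair{n,m}\in s}.
\]
Since the sets $E_j$ are thick and $\lim_mg_{n,m}=0$, the function $0$ is in the closure of the set $\set{g_s}{s\in S_i}$. By Lemma~\ref{lem:Kfan}, there are sets $s_i\in S_i$ such that $0$ is a cluster point of the sequence $h_i:=g_{s_i}$.

Suppose that a subsequence $(h_i)_{i\in I}$ converges to a function $b\in K$. The set $E:=\bigcup_{i\in I}s_i$ has a thick intersection with each set $E_j$. If $g_{n,m}(x)=1$ for infinitely many pairs in $E$, then $h_i(x)=1$ for infinitely many $i\in I$, and thus $b(x)=1$. Hence $b$ controls $E$, and $b\in B$.

It follows that, for each $k$, the set $\set{h_i}{i\ge k}\cup\cl{B}$ is sequentially closed in $K$. It is therefore closed, and contains $0$. If $0\notin\cl{B}$, then $h_i=0$ for infinitely many $i$, and by the previous paragraph $0\in B$, a contradiction.
\end{proof}

We define countable families $\cE_l$ of thick sets, beginning with $\cE_1:=\{\N\times\N\}$. Given $\cE_l$, Lemma~\ref{lem:control} and countable tightness provide a countable set $B_l\sub K$ with $0\in\cl{B_l}$, and for each function $b\in B_l$ a set $E_{l,b}$ controlled by $b$, such that all members of the family
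\[
\cE_{l+1}:=\set{E\cap E_{l,b}}{E\in\cE_l,\ b\in B_l}
\]
are thick.

By Lemma~\ref{lem:Kfan}, there are functions $b_l\in B_l$ such that $0$ is a cluster point of the sequence $(b_l)$. For each $n$, the set $E_{1,b_1}\cap\dotsb\cap E_{n,b_n}$ belongs to $\cE_{n+1}$, and thus contains a pair $\pair{n,m_n}$.

Let $x\in X$, and pick $l$ with $b_l(x)<1$. We have $\pair{n,m_n}\in E_{l,b_l}$ for all $n\ge l$. Thus, for almost all $n$ we have $g_{n,m_n}(x)<1$, that is, $f_{n,m_n}(x)<1/n$.
\end{proof}

\subsection{Addressing the Gabriyelyan--Osipov Problem}

\begin{thm}\label{thm:bounded}
If the space $K$ is sequential, then the spaces $K$, $K^\N$ and $\Cp(X)$ are Fr\'echet--Urysohn.
\end{thm}
\begin{proof}
Let $A\sub K$, and let $A'$ be the set of limits in $K$ of sequences from $A$. Suppose that $f_n\to f$ in $K$, where $f_n=\lim_mf_{n,m}\in A'$ and $f_{n,m}\in A$. Applying Proposition~\ref{prp:diag} to the functions $|f_{n,m}-f_n|$, we obtain numbers $m_n$ with $f_{n,m_n}\to f$. Thus, the set $A'$ is sequentially closed, and $A'=\cl{A}$. This shows that $K$ is Fr\'echet--Urysohn.

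In the first case, $\Cp(X)$ embeds in $K$, and is thus Fr\'echet--Urysohn. In the second, let $\cU$ be an open $\omega$-cover of $X$. The constant function $1$ is in the closure of the set of characteristic functions of clopen subsets of members of $\cU$. A sequence of such functions converging to $1$ yields sets $U_n\in\cU$ as in Theorem~\ref{thm:GN}, and again $\Cp(X)$ is Fr\'echet--Urysohn. By the same theorem, so is the subspace $K^\N$ of $\Cp(X)^\N$.
\end{proof}

\subsection{Comments for Section~\ref{sec:bounded}}

Deducing the Fr\'echet--Urysohn property from sequentiality and a diagonalization property is a standard argument in topological groups; see Nyikos~\cite{Nyikos}. What is new here is that the diagonalization property holds automatically.

The Gerlits--Pytkeev theorem holds even when $\Cp(X)$ is only assumed to be a $k$-space. Theorem~\ref{thm:bounded} has no such extension: For an uncountable discrete space $X$, the space $K$ is compact and not sequential.

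\section{Subspaces of sequential spaces}\label{sec:sub}

By Theorem~\ref{thm:bounded}, if the particular extension $\Cp(X,[0,1])$ of the space $\Cp(X)$ is sequential, then $\Cp(X)$ is Fr\'echet--Urysohn. We now show that this may fail for other Tychonoff extensions.

\subsection{Omitting part of an interval}

We identify $\PN$ with the Cantor space, so that its subsets are sets of real numbers. Let $\Fin$ be the countable dense set of finite subsets of $\N$. Let $\fc:=|\R|$, and write $a\sub^*b$ if $a\sm b$ is finite. The hypothesis $\fp=\fc$, a consequence of the Continuum Hypothesis and of Martin's Axiom, asserts the following: Given fewer than $\fc$ subsets of a countable set, all of whose finite intersections are infinite, there is an infinite set that is almost contained ($\sub^*$) in each of them.

\begin{defn}
A family $\cA$ of infinite subsets of $\N$ is \emph{almost disjoint} if any two of its members have a finite intersection. For such a family, let $X(\cA)\sub\PN$ consist of the sets that differ by a finite set from a union of finitely many (possibly zero) members of $\cA$.

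The members of a partition are its \emph{cells}. A set $x$ \emph{splits} a cell $p$ if both $p\cap x$ and $p\sm x$ are nonempty.
\end{defn}

\begin{prop}\label{prp:mad}
Assume that $\fp=\fc$. There is a maximal almost disjoint family $\cA=\set{a_\alpha}{\alpha<\fc}$ such that the set $X:=X(\cA)$ has the following property: Whenever $f$ is a cluster point of a sequence $(f_i)$ in $\Cp(X)$, there are $\fc$ ordinals $\alpha$ for which some subsequence of $(f_i)$ converges to $f$ at all points $x\in X$ with $x\cap a_\alpha$ finite.
\end{prop}
\begin{proof}
Enumerate the infinite subsets of $\N$ as $\set{g_\alpha}{\omega\le\alpha<\fc}$. Assign to each ordinal $\omega\le\alpha<\fc$ a matrix $(U^k_i)_{k,i\in\N}$ of open subsets of $\PN$, such that every matrix is assigned $\fc$ times.

We construct, for $\alpha<\fc$, infinite sets $a_\alpha,t_\alpha\sub\N$ and a partition $\cP_\alpha$ of $\N$ into finite cells, such that the following conditions hold for all $\beta$ and $\gamma$:
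\begin{enumerate}
\item[(a)] If $\beta<\gamma$, then $a_\beta\cap a_\gamma$ is finite and $t_\gamma\sub^*t_\beta$.
\item[(b)] For all $k<m$ in $t_\beta$, the interval $(k,m)$ is a union of cells of $\cP_\beta$.
\item[(c)] The set $a_\gamma$ splits only finitely many cells of $\cP_\beta$.
\end{enumerate}
For $\alpha<\omega$, take pairwise disjoint infinite sets $a_\alpha$, let $t_\alpha:=\N$, and let $\cP_\alpha$ be the partition into singletons.

Let $\alpha\ge\omega$, and $X_\alpha:=X(\set{a_\beta}{\beta<\alpha})$. Let $(U^k_i)$ be the matrix assigned to $\alpha$ if it has the following property, and the constant matrix with value $\PN$ otherwise:
\begin{equation}\label{eq:matrix}
\text{For each $k$, every finite subset of $X_\alpha$ lies in $U^k_i$ for infinitely many $i$.}
\end{equation}
Let $g:=g_\alpha$ if $g_\alpha\cap a_\beta$ is finite for all $\beta<\alpha$, and $g:=\N$ otherwise. In both cases, since $\alpha$ is infinite, the set $g\sm\bigcup_{\beta\in F}a_\beta$ is infinite for each finite set $F\sub\alpha$.

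A \emph{block} is a tuple $\pair{k,m,\cQ,p,i}$ such that:
\begin{itemize}
\item $k<m$ and $k\le i$ are natural numbers;
\item $\cQ$ is a partition of the interval $(k,m)$, and $p$ is a cell of $\cQ$ that meets $g$;
\item every set $x\sub\N$ that omits $p$ and splits no cell of $\cQ$ belongs to $U^k_i$.
\end{itemize}
There are only countably many blocks. For $\beta<\alpha$, a block is \emph{$\beta$-good} if:
\begin{itemize}
\item $k,m\in t_\beta$;
\item the set $a_\beta$ omits $p$ and splits no cell of $\cQ$;
\item the set $p$ is a union of cells of $\cP_\beta$.
\end{itemize}

\begin{lem}\label{lem:block}
For each nonempty finite set $F\sub\alpha$, there are blocks with arbitrarily large $k$ that are $\beta$-good for all $\beta\in F$.
\end{lem}
\begin{proof}
The set $t:=\bigcap_{\beta\in F}t_\beta$ is infinite. Let $k\in t$ be so large that the interval $[1,k]$ contains the sets $a_\beta\cap a_\gamma$ for distinct $\beta,\gamma\in F$ and, for all $\beta,\gamma\in F$, every cell of $\cP_\beta$ that is split by $a_\gamma$. The set
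\[
H:=\Bigl\{\,s\cup\bigcup_{\beta\in G}(a_\beta\sm[1,k]) : s\sub[1,k],\ G\sub F\,\Bigr\}
\]
is a finite subset of $X_\alpha$. Pick $i\ge k$ with $H\sub U^k_i$. Since the set $U^k_i$ is open, there is a number $m\in t$, greater than $k$, such that every set that agrees on $[1,m)$ with a member of $H$ is in $U^k_i$. Increasing $m$, we may assume that the set
\[
p:=(k,m)\sm\bigcup_{\beta\in F}a_\beta
\]
meets $g$. Let $\cQ$ consist of $p$ and the nonempty sets $a_\beta\cap(k,m)$, for $\beta\in F$. A set that omits $p$ and splits no cell of $\cQ$ agrees on $[1,m)$ with a member of $H$. Thus, we have a block.

Let $\beta\in F$. The first two requirements for being $\beta$-good hold by construction. A cell of $\cP_\beta$ that meets $p$ is contained in $(k,m)$, by~(b). By the choice of $k$, it is not split by any set $a_\gamma$ with $\gamma\in F$. As it meets $p$, it omits all of these sets, and is thus contained in $p$.
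\end{proof}

Apply the hypothesis $\fp=\fc$ to the sets of $\beta$-good blocks, for $\beta<\alpha$, together with the sets of blocks with $k>n$, for $n\in\N$. After thinning out, we obtain blocks $\pair{k_n,m_n,\cQ_n,p_n,i_n}$ with
\[
k_1<m_1<k_2<m_2<\dotsb,
\]
such that for each $\beta<\alpha$, almost all of them are $\beta$-good. Let
\[
a_\alpha:=\bigcup_np_n,\qquad t_\alpha:=\{k_1,m_1,k_2,m_2,\dotsc\},
\]
and let $\cP_\alpha$ consist of the cells of the partitions $\cQ_n$, and singletons elsewhere.

Condition~(b) is clear, and (a) holds since almost all blocks are $\beta$-good. For~(c), let $\beta<\alpha$. The set $a_\beta$ splits cells of only finitely many partitions $\cQ_n$. The set $a_\alpha$ is the union of a finite set and of cells of $\cP_\beta$, and it splits no cell of $\cP_\alpha$. This completes the construction.

The family $\cA$ is maximal: Each set $g_\alpha$ has an infinite intersection with $a_\alpha$ or with an earlier set $a_\beta$.

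Let $f$ be a cluster point of a sequence $(f_i)$ in $\Cp(X)$. Choose open sets $U^k_i\sub\PN$ with
\[
U^k_i\cap X=\set{x\in X}{|f_i(x)-f(x)|<1/k}.
\]
This matrix satisfies~\eqref{eq:matrix} at each of the $\fc$ stages $\alpha$ to which it is assigned. Consider the blocks chosen at such a stage, and a point $x\in X$ with $x\cap a_\alpha$ finite. By~(c), the set $x$ splits only finitely many cells of $\cP_\alpha$. Thus, for almost all $n$, it omits $p_n$ and splits no cell of $\cQ_n$, and therefore
\[
|f_{i_n}(x)-f(x)|<1/k_n.
\]
Since $i_n\ge k_n$, we can thin out the indices $i_n$ to an increasing sequence.
\end{proof}

\subsection{Adjoining limits}

An indexed family of sets is \emph{point-finite} if each point belongs to only finitely many of them. The following proposition needs no set-theoretic hypothesis.

\begin{prop}\label{prp:embed}
Let $X$ be a set of real numbers, $Q\sub X$ a countable dense set, and $(D_\alpha)_{\alpha<\fc}$ a point-finite family of subsets of $X\sm Q$. Assume that whenever $f$ is a cluster point of a sequence in $\Cp(X)$, there are $\fc$ ordinals $\alpha$ for which some subsequence converges to $f$ at all points of $X\sm D_\alpha$. Then $\Cp(X)$ is a subspace of a Tychonoff sequential space.
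\end{prop}
\begin{proof}
Let $Y:=\Cp(X)$. Then $|Y|=\fc$. Since all finite powers of $X$ are Lindel\"of, the space $Y$ has countable tightness, by the Arhangel'ski\u{\i}--Pytkeev Theorem~\cite[Theorem~II.1.1]{Arh}.

\smallskip
\emph{Step 1: The new points.}
Fix distinct points $z_\xi\notin Y$, for $\xi<\fc$. Consider the pairs $\pair{y,(c_n)}$, where $y\in Y$ and $(c_n)$ is an injective sequence in $Y\cup\set{z_\xi}{\xi<\fc}$. List them in order type $\fc$, such that each pair appears cofinally often. We will declare some ordinals \emph{active}, and define a map $r$ from the set
\[
Z:=Y\cup\set{z_\xi}{\xi\text{ is active}}
\]
to $Y$. On the set $Y$, the map $r$ is the identity.

Let $\pair{y,(c_n)}$ be the pair listed at stage $\xi$. The ordinal $\xi$ is active if:
\begin{itemize}
\item each point $c_n$ is in $Y$, or is $z_\eta$ for an active ordinal $\eta<\xi$;
\item $y$ is a cluster point of the sequence $(r(c_n))$, but no subsequence converges to $y$.
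\end{itemize}
In this case, let $r(z_\xi):=y$, and choose an ordinal $\alpha_\xi<\fc$, a subsequence $(w^\xi_n)$ of $(c_n)$, a point $x_\xi\in X$ and a number $\epsilon_\xi>0$ such that:
\begin{enumerate}
\item[(i)] $\alpha_\xi\neq\alpha_\eta$ and $x_\eta\notin D_{\alpha_\xi}$, for all active $\eta<\xi$.
\item[(ii)] The functions $r(w^\xi_n)$ converge to $y$ at all points of $X\sm D_{\alpha_\xi}$.
\item[(iii)] $|r(w^\xi_n)(x_\xi)-y(x_\xi)|\ge\epsilon_\xi$ for all $n$.
\end{enumerate}
By point-finiteness, condition~(i) excludes fewer than $\fc$ ordinals, so our assumption provides (i) and~(ii). The resulting subsequence does not converge to $y$ at some point $x_\xi$, and thinning it out gives~(iii).

\smallskip
\emph{Step 2: The topology.}
We attach to each point $z\in Z$ a filter $\cF_z$ on $Z$. For $y\in Y$, the filter $\cF_y$ is generated by the sets $r^{-1}[W]\sm E$, where $W$ is a neighborhood of $y$ in $Y$ and $E\sub Z$ is finite. The filter $\cF_{z_\xi}$ is generated by the tails of the sequence $(w^\xi_n)$. Declare a set $U\sub Z$ open if $U\in\cF_z$ for all $z\in U$. This is a topology. All of these filters contain the cofinite sets, and thus points are closed. By the definition, $w^\xi_n\to z_\xi$, and
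\begin{equation}\label{eq:conv}
\text{if $(c_n)$ is injective and $r(c_n)\to y$ in $Y$, then $c_n\to y$ in $Z$.}
\end{equation}

Call a function $h\colon Z\to\R$ \emph{tame} at a point $z$ if it converges to $h(z)$ along the filter $\cF_z$. A function is continuous if and only if it is tame at all points. Tameness at $z$ is preserved by continuous combinations of finitely many functions, by uniform limits, and by changing the value at a point other than $z$. It follows from the definition that:
\begin{enumerate}
\item[(T1)] If $h$ is bounded and tame outside a set $E$, and $\varphi$ is continuous and vanishes on $E$, then $h\varphi$ is continuous.
\end{enumerate}
For $x\in X$, let $e_x(z):=r(z)(x)$. By~(ii), we have:
\begin{enumerate}
\item[(T2)] The function $e_x$ is tame outside the finite set $\set{z_\xi\in Z}{x\in D_{\alpha_\xi}}$. In particular, it is continuous when $x\in Q$.
\end{enumerate}

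\smallskip
\emph{Step 3: For each active $\xi$, there is a continuous function $\rho_\xi\ge0$ that vanishes exactly at $z_\xi$.}
We proceed by induction on $\xi$. Let $y:=r(z_\xi)$ and $Q=\{q_1,q_2,\dotsc\}$. The function
\[
d(z):=\sum_j2^{-j}\min\{1,|e_{q_j}(z)-y(q_j)|\}
\]
is continuous. Since $Q$ is dense, we have $d(z)=0$ if and only if $r(z)=y$. Let $h(z_\xi):=0$, and for $z\neq z_\xi$ let
\[
h(z):=\max\bigl\{0,\,1-|e_{x_\xi}(z)-y(x_\xi)|/\epsilon_\xi\bigr\}.
\]
By~(iii), the function $h$ is tame at $z_\xi$. Let $H$ be the finite set of active ordinals $\eta<\xi$ with $x_\xi\in D_{\alpha_\eta}$. By~(i), no active ordinal $\eta>\xi$ has $x_\xi\in D_{\alpha_\eta}$. Thus, by~(T2), the function $h$ is tame outside the set $\set{z_\eta}{\eta\in H}$. By~(T1), the function
\[
\rho_\xi:=d+h\prod_{\eta\in H}\rho_\eta+\sum_{\eta\in H}|\rho_\eta-\rho_\eta(z_\xi)|
\]
is continuous, and it vanishes at $z_\xi$. Let $z\neq z_\xi$. If the first and third summands vanish at $z$, then $h(z)=1$ and $\rho_\eta(z)=\rho_\eta(z_\xi)>0$ for all $\eta\in H$, so the second summand is positive.

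\smallskip
\emph{Step 4: The space $Z$ is Tychonoff, and $Y$ is a subspace.}
Let $y\in Y$, and let
\[
W:=\set{f\in Y}{|f(x)-y(x)|<\epsilon\text{ for all }x\in F}
\]
be a basic neighborhood of $y$, where $F\sub X$ is finite and nonempty. Let $E\sub Z\sm Y$ be any finite set outside which the functions $e_x$, for $x\in F$, are tame. By~(T1), the function
\[
\psi(z):=\max\Bigl\{0,\,1-\max_{x\in F}\frac{|e_x(z)-y(x)|}{\epsilon}\Bigr\}\cdot\prod_{z_\xi\in E}\min\Bigl\{1,\frac{\rho_\xi(z)}{\rho_\xi(y)}\Bigr\}
\]
is continuous. It has $\psi(y)=1$, and vanishes outside the set $r^{-1}[W]\sm E$. Every open set $U\sub Z$ with $y\in U$ contains a set $r^{-1}[W]\sm E$ of this form: We can shrink $W$ to avoid finitely many points of $Y\sm\{y\}$, and enlarge $E$ using~(T2). Thus, $Z$ is completely regular at $y$. Since $W\sub U\cap Y$, and $\set{f\in Y}{\psi(f)>0}\sub W$, the space $Z$ induces on $Y$ its original topology.

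We prove complete regularity at $z_\xi$ by induction on $\xi$. Let $U$ be an open set containing $z_\xi$, and take $n_0$ such that $w^\xi_n\in U$ for all $n\ge n_0$. The numbers $\delta_n:=\rho_\xi(w^\xi_n)$ are positive and converge to $0$. Complete regularity is already known at the points $w^\xi_n$. Thus, for $n\ge n_0$, there are continuous functions $\psi_n\colon Z\to[0,1]$ with $\psi_n(w^\xi_n)=1$ that vanish outside the sets $\set{z\in U}{\rho_\xi(z)<2\delta_n}$. Let
\[
\psi(z_\xi):=1,\qquad\psi(z):=\sup_{n\ge n_0}\psi_n(z)\quad\text{for }z\neq z_\xi.
\]
This function vanishes outside $U$. It is tame at $z_\xi$, since $\psi(w^\xi_n)=1$ for $n\ge n_0$. It is tame at each point $z\neq z_\xi$, since almost all functions $\psi_n$ vanish on the open set $\set{z'}{\rho_\xi(z')>\rho_\xi(z)/2}$. Hence it is continuous.

\smallskip
\emph{Step 5: The space $Z$ is sequential.}
Let $C\sub Z$ be sequentially closed, and let $z$ be a point such that every member of $\cF_z$ meets $C$. We must show that $z\in C$. If $z=z_\xi$, then infinitely many points $w^\xi_n$ are in $C$, and we are done.

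Assume that $z=y\in Y$. Then the set $C\cap r^{-1}[W]$ is infinite for each neighborhood $W$ of $y$. There is an injective sequence $(c_n)$ in $C$ such that $y$ is a cluster point of the sequence $(r(c_n))$. This is clear if the set $C\cap r^{-1}[\{y\}]$ is infinite. Otherwise, $y$ is in the closure of the set $r[C]\sm\{y\}$, and we use the countable tightness of $Y$.

If a subsequence of $(r(c_n))$ converges to $y$, then $y\in C$ by~\eqref{eq:conv}. Suppose that none does. Since $\fc$ has uncountable cofinality, all large enough stages $\xi$ at which the pair $\pair{y,(c_n)}$ is listed are active. For each of them, the point $z_\xi$ is the limit of a subsequence of $(c_n)$, so that $z_\xi\in C$, and $r(z_\xi)=y$. By~\eqref{eq:conv}, an injective sequence of such points converges to $y$. Thus, $y\in C$.
\end{proof}

\subsection{An independence result}

\begin{thm}\label{thm:sub}
Assume that $\fp=\fc$. There is a set of real numbers $X$ such that $\Cp(X)$ is a subspace of a Tychonoff sequential space, but is not Fr\'echet--Urysohn.
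\end{thm}
\begin{proof}
Let $X=X(\cA)$ be as in Proposition~\ref{prp:mad}. The sets
\[
D_\alpha:=\set{x\in X}{x\cap a_\alpha\text{ is infinite}}
\]
form a point-finite family, and are disjoint from the countable dense set $\Fin\sub X$. Thus, Proposition~\ref{prp:embed} applies.

For each $n$, let $f_n(x):=1$ if $n\in x$, and $f_n(x):=0$ otherwise. These are nonzero members of $\Cp(X)$. Every union of finitely many members of $X$ has an infinite complement, and thus $0$ is in the closure of the set $\set{f_n}{n\in\N}$. Since $\cA$ is maximal, for each infinite set $g\sub\N$ there is $\alpha$ with $f_n(a_\alpha)=1$ for infinitely many $n\in g$. Hence no sequence from this set converges to $0$.
\end{proof}

\begin{cor}\label{cor:indep}
The following assertion is independent of ZFC: For each Tychonoff space $X$, if $\Cp(X)$ embeds in a Tychonoff sequential space, then $\Cp(X)$ is Fr\'echet--Urysohn.
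\end{cor}
\begin{proof}
The assertion fails if $\fp=\fc$. By Laver's theorem~\cite{Laver}, it is consistent that all strong measure zero sets of real numbers, and in particular all Rothberger ones, are countable. Assume this, and suppose that $\Cp(X)$ embeds in a Tychonoff sequential space. Then $\Cp(X)$ is Pytkeev.

Let $f\in\cl{A}$. We may assume that the set $A$ is countable. Let $M\sub\R^{A\cup\{f\}}$ be the image of $X$ under the diagonal map. Composition with this map embeds $\Cp(M)$ in $\Cp(X)$, with image containing $A\cup\{f\}$. By Theorems~\ref{thm:ST} and~\ref{thm:main}, the separable metrizable space $M$ is zero-dimensional and Rothberger. It is thus homeomorphic to a Rothberger set of real numbers, and is countable. Then $\Cp(M)$ is metrizable, and a sequence from $A$ converges to $f$.
\end{proof}

\subsection{Comments for Section~\ref{sec:sub}}

Subspaces of sequential spaces are called \emph{subsequential}~\cite{FR}. The study of subsequential function spaces goes back to Arhangel'ski\u{\i}, and to Malykhin's theorem~\cite{Mal} that $\Cp([0,1])$ is not subsequential. Adjoining formal limits to a space is a familiar device. The difficulty in Proposition~\ref{prp:embed} is to keep the extension Tychonoff, and this is where point-finiteness is used.

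Bardyla, \v{S}upina and Zdomskyy~\cite[Sections~2 and~3]{BSZ} constructed, assuming $\fp=\fc$, a set of real numbers whose function space is Pytkeev but not Fr\'echet--Urysohn. By Lemma~\ref{lem:seq}, Theorem~\ref{thm:sub} strengthens this conclusion under the same hypothesis. We follow them in destroying the Fr\'echet--Urysohn property by a family that meets every infinite set in an infinite set. Their points are thin sets that omit whole intervals. Ours omit one designated cell in each interval, and these cells form the next member of the almost disjoint family. As a result, each point spoils only finitely many of the chosen sequences. Lemma~\ref{lem:block} is a version, for partitions, of the Galvin--Miller Lemma~\cite[Lemma~1.2]{GM}, as used in~\cite[Section~6]{Omission}.

The positive half of Corollary~\ref{cor:indep} is essentially known. For sets of real numbers, it follows from Miller's theorem~\cite[Section~4]{ST}.

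\section{Concluding remarks}

For function spaces $\Cp(X)$, we now have the implications
\begin{align*}
\text{Fr\'echet--Urysohn}&\longrightarrow\text{embeds in a Tychonoff sequential space}\\
&\longrightarrow\text{Pytkeev}\longrightarrow\text{countable strong fan tightness}.
\end{align*}
The first is consistently strict, by Theorem~\ref{thm:sub}. We do not know whether the second can be strict. We also do not know whether the sequential space in Theorem~\ref{thm:sub} can be a topological group containing $\Cp(X)$ as a subgroup.

Omission of intervals has mainly served to construct sets with prescribed covering properties. In Proposition~\ref{prp:sfin}, the omitted intervals are used instead to construct a cover of an arbitrary space, and the outcome is an implication between covering properties. It may be worthwhile to try this on other properties that are defined by a single $\omega$-cover.

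\end{document}
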